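# A short proof of the typical structure of pairs of sets with bounded sumset

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos, Coulson, Serra and Wötzel proved that almost every pair of subsets of $[n]$ with given sizes and bounded sumset is almost contained in two short arithmetic progressions with the same difference. We give a short elementary proof that quotes no container theorem and no result of additive combinatorics. It covers the larger range later obtained by Liu, Mattos and Szabó, and leaves fewer elements outside the progressions.

## 1. Introduction

Let $1\le s_1\le s_2\le n$ and $m\ge s:=s_1+s_2$ be integers. Call a pair $(X_1,X_2)$ of subsets of $[n]=\{1,\dots,n\}$ *admissible* if $|X_i|=s_i$ and $|X_1+X_2|\le m$. Put
$$p_2=\min\{n,\ s_2m/s\},\qquad p_1=\min\{n,\ m-p_2\}.$$
Thus $p_i=s_im/s$ for both $i$ whenever progressions of these lengths fit in $[n]$. Logarithms are natural, $n\ge3$, and asymptotic notation refers to $n\to\infty$.

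**Theorem 1.** *Suppose that $s_1=\Omega(s_2)$ and $s_1+s_2\le m=o(s_2^2/(\log n)^2)$. For almost all admissible pairs $(X_1,X_2)$ there are arithmetic progressions $P_1,P_2$ with the same common difference such that*
$$|P_i|=(1+o(1))p_i\qquad\text{and}\qquad |X_i\setminus P_i|<\sqrt m=o(s_i/\log n).$$

### Previous results

The main theorem of Campos, Coulson, Serra and Wötzel [2, Theorem 1.1] is this statement for $m=o(s_2^2/(\log n)^3)$, with $|X_i\setminus P_i|=o(s_i)$. It extends Campos's theorem [1] on a single set. It is printed with $s_im/s$ in place of $p_i$, tacitly assuming that the progressions fit in $[n]$. Section 5 checks that Theorem 1 gives the printed statement in every case in which that statement is true.

The proof in [2] uses:

- a multipartite hypergraph container lemma, applied iteratively;
- a supersaturation theorem of Pollard type;
- a robust $3k-4$ theorem, proved along the lines of Lev and of Shao and Xu [10] from Kneser's theorem and a robust version of it;
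- an analytic estimate for products of binomial coefficients;
- the Lev–Smeliansky theorem [6], for the case $m=(1+o(1))s$.

The best range I know of, $m=o(s_2^2/(\log n)^2)$, is due to Liu, Mattos and Szabó [7]. They combine a graph container algorithm with an iterated hypergraph container algorithm, and draw on the additive results of [2].

For a single set, full containment in a progression is known in smaller ranges, by Campos, Collares, Morris, Morrison and Souza [3] and by Nenadov and Verlinde [8]. The latter give a direct container argument for $X+X$, but still quote Pollard's theorem and Campos's stability lemma. Another route to stability, due to Shao [9], uses the arithmetic removal lemma followed by the $3k-4$ theorem.

### What is new

The contribution is the proof, which replaces all five ingredients above by three short lemmas.

The main idea is to ask more of the containers. The containers in [2, 7] give sets $A,B,S$ such that *most* sums $a+b$ lie in $S$. A three-step greedy procedure (Lemma 3) ensures that *every* translate $a+B$ and $A+b$ lies almost entirely in $S$. Supersaturation then takes two lines, and stability follows from Euclid's algorithm and double counting (Lemma 4). Finally, Bernoulli's inequality gives a binomial estimate that needs no separate treatment of small $m$ (Lemma 5).

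The argument gives explicit bounds, and these do not require $s_1=\Omega(s_2)$.

**Theorem 2.** *Let $s\le m\le2n$ and $\theta=s_1/p_1$. Suppose that*
$$0<\delta\le\frac{p_1}{200m}\qquad\text{and}\qquad\delta^4\theta m\ge2^{14}\sqrt m\,\log n.\tag{1}$$
*For all but a proportion $\exp(-\delta^2\theta m/12)$ of the admissible pairs, there are arithmetic progressions $P_1,P_2$ with the same common difference such that*
$$\big||P_i|-p_i\big|\le2^{12}\delta m\qquad\text{and}\qquad|X_i\setminus P_i|<\sqrt m.$$

When $s_2m/s\le n$ we have $\theta m=s$. The choice $\delta=20\,m^{1/12}s^{-1/6}(\log n)^{1/4}$ then recovers the quantitative result [2, Theorem 4.1], up to the absolute constants in its hypothesis and conclusion. The separate counting theorem of [2] for general abelian groups is not considered here.

### Sources of ideas

Encoding a container by a short list of elements goes back to Kleitman and Winston [5]. Shrinking a container while enlarging a known part of the sumset is Campos's approach [1]. One round of our procedure is close to the graph container step of [7], and a related greedy iteration appears in [8].

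In Lemma 4, the subadditive function $|(Z+t)\setminus Z|$ is a classical tool [4], and the count of residue classes is familiar from [6]. The closure argument is in the spirit of Freiman's theorem on sets of doubling less than $3/2$.

## 2. Containers

Call a triple $(A,B,S)$ of finite sets of integers **$r$-closed** if
$$|(a+B)\setminus S|\le r\ \text{ for all }a\in A,\qquad |(A+b)\setminus S|\le r\ \text{ for all }b\in B.$$

**Lemma 3.** *Let $0<\varepsilon\le1/2$. There is a family of at most $n^{32\sqrt m/\varepsilon}$ pairs $(C_1,C_2)$ of subsets of $[n]$, called containers, with the following properties.*

*(a) Every admissible pair lies in some container, that is, $X_1\subseteq C_1$ and $X_2\subseteq C_2$.*

*(b) For every container there is a $3\varepsilon m$-closed triple $(A_1,A_2,S)$ with $|S|\le m$, $A_i\subseteq C_i$ and $|C_i\setminus A_i|<\sqrt m$.*

*Proof.* Put $k=\lceil\sqrt m\,\rceil$. Given $X,Y\subseteq[n]$ with $|X+Y|\le m$, start with $B=[n]$ and $S=\emptyset$. Call $x\in[n]$ *heavy* if $|(x+B)\setminus S|>3\varepsilon m$ for the current $B$ and $S$. As long as $X$ has at least $k$ heavy elements, perform the following round.

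1. Choose a set $F$ of $k$ heavy elements of $X$.
2. While some $y\in Y$ has $|(F+y)\setminus S|>\varepsilon k$, choose such a $y$ and replace $S$ by $S\cup(F+y)$.
3. Delete from $B$ every $b$ with $|(F+b)\setminus S|>\varepsilon k$.

At all times $Y\subseteq B$ and $S\subseteq X+Y$, so $|S|\le m$.

After a round, at most $\varepsilon k|B|$ pairs in $F\times B$ have their sum outside $S$. Hence some $x\in F$ satisfies
$$|B|-|S|\le|(x+B)\setminus S|\le\varepsilon|B|.$$
This gives $|B|\le2m$, so all three quantities are at most $2\varepsilon m$. But $x$ was heavy before the round. The number of elements deleted from $B$ plus the number added to $S$ therefore exceeds $\varepsilon m$.

Thus $|B|-|S|$ falls by more than $\varepsilon m$ in each round. It is at most $2\varepsilon m$ after the first round and is never below $-m$. So there are at most $3+1/\varepsilon$ rounds.

At the end, let $A$ be the set of elements of $[n]$ that are not heavy, and let $T=X\setminus A$. Then $|T|\le k-1<\sqrt m$.

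List the elements chosen in steps 1 and 2 in order, followed by the elements of $T$. Mark each entry as coming from $X$ or from $Y$. The list determines $(A,B,S,T)$: its $X$-entries split into the successive $k$-sets $F$ and a shorter final block $T$, so the procedure can be replayed. Each chosen $y$ enlarges $S$ by more than $\varepsilon k$, so the list has length at most
$$\Big(4+\frac1\varepsilon\Big)k+\frac m{\varepsilon k}\le\frac{4k}\varepsilon\le\frac{8\sqrt m}\varepsilon.$$
There are therefore at most $(2n+1)^{8\sqrt m/\varepsilon}\le n^{16\sqrt m/\varepsilon}$ possible outputs.

For each admissible pair, run the procedure on $(X_1,X_2)$ to get $(A,B,S,T_1)$, and on $(X_2,X_1)$ to get $(A',B',S',T_2)$. Put
$$A_1=A\cap B',\qquad A_2=A'\cap B,\qquad C_i=A_i\cup T_i.$$
Since $X_1\subseteq B'$ and $X_2\subseteq B$, we have $X_i\subseteq C_i$. The triple $(A_1,A_2,S\cup S')$ is $3\varepsilon m$-closed by the definitions of $A$ and $A'$, and $S\cup S'\subseteq X_1+X_2$. The two outputs determine the container, which gives the stated count. ∎

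## 3. The structure of closed triples

**Lemma 4.** *Let $(A,B,S)$ be $r$-closed, with $A$ and $B$ nonempty.*

*(a) We have $|A|+|B|\le|S|+2r+1$.*

*(b) Suppose that $r$ is a positive integer, $|A|,|B|>32r$, and $|S|<|A|+|B|+r$. Then $A$ and $B$ are contained in arithmetic progressions with the same common difference, of sizes at most $|A|+704r$ and $|B|+704r$.*

*Proof.* (a) The sets $\min A+B$ and $A+\max B$ have exactly one common element. Each has at most $r$ elements outside $S$.

(b) For a finite set $Z\subseteq\mathbb Z$ and an integer $t$, write $\|t\|_Z=|(Z+t)\setminus Z|$. We use three facts.

- **(F1)** $\|-t\|_Z=\|t\|_Z$ and $\|t+u\|_Z\le\|t\|_Z+\|u\|_Z$.
- **(F2)** $t\in Z-Z$ if and only if $\|t\|_Z<|Z|$.
- **(F3)** For $t>0$, every interval $(x,x+t]$ contains at most $\|t\|_Z$ elements of $Z$.

The first two are immediate. For (F3), the elements in question lie in distinct residue classes modulo $t$. Every class that meets $Z$ contains an element of $(Z+t)\setminus Z$, namely $t$ plus its largest element in $Z$.

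**Step 1: an inequality.** If $t\ge0$ and $a,a+t\in A$, then
$$\|t\|_B\le|A\cap(a,a+t]|+5r.\tag{2}$$
To see this, put $j=|A\cap(a,a+t]|$ and consider the three sets
$$\{a'\in A:a'<a\}+\min B,\qquad(a+B)\cup(a+t+B),\qquad\{a'\in A:a'>a+t\}+\max B.$$
They are disjoint, as they lie in this order from left to right. The outer two have $|A|-j-1$ elements in total, and the middle one has $|B|+\|t\|_B$. At most $4r$ of all these elements lie outside $S$. Hence
$$|A|-j-1+|B|+\|t\|_B\le|S|+4r\le|A|+|B|+5r-1,$$
which is (2). The same inequality holds with $A$ and $B$ exchanged.

**Step 2: the common difference.** Let $L$ be the largest diameter of a block of $r+1$ consecutive elements of $A$ or of $B$. By symmetry, assume that it is attained in $A$.

By (2), $\|L\|_B\le6r$, so $L\in B-B$ by (F2). Then (F3) and the exchanged form of (2) give $\|L\|_A\le11r$. By (F3) again,
$$\text{every interval }(x,x+L]\text{ contains at most }11r\text{ elements of each of }A\text{ and }B.\tag{3}$$
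For $0\le t\le L$, statements (2), (3) and (F2) now give a cycle of implications:
$$t\in A-A\ \Longrightarrow\ \|t\|_B\le16r\ \Longrightarrow\ t\in B-B\ \Longrightarrow\ \|t\|_A\le16r\ \Longrightarrow\ t\in A-A.$$
Let $D$ be the set of integers $t\in[0,L]$ satisfying these equivalent conditions. Note that $L\in D$.

If $t,u\in D$, then $\|t-u\|_A\le32r<|A|$ by (F1), so $|t-u|\in D$ by (F2). Repeatedly subtracting the least positive element $d$ of $D$ shows that
$$D=\{0,d,2d,\dots,L\}.$$
Every gap between consecutive elements of $A$ or of $B$ is at most $L$, and so belongs to $D$. Thus each of $A$ and $B$ lies in a single residue class modulo $d$.

**Step 3: counting holes.** The set $S$ is no longer needed. After translating $A$ and $B$ and dividing by $d$, we may assume that $d=1$. Let $Z$ be either $A$ or $B$. Then $\|t\|_Z\le16r$ for all $|t|\le L$.

Count the pairs $z<z'$ in $Z$ at distance at most $L$. By (3),
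$$\frac{L|Z|}2\le\sum_{t=1}^L\big(|Z|-\|t\|_Z\big)\le11r|Z|,$$
so $L\le22r$.

A *hole* is an integer between $\min Z$ and $\max Z$ that is not in $Z$. Each hole lies between the ends of some block of $r+1$ consecutive elements of $Z$, and so is within distance $L$ of all of them. Therefore
$$(r+1)\cdot\#\{\text{holes}\}\le\sum_{1\le|t|\le L}\|t\|_Z\le32rL\le704r^2.$$
Hence $Z$ has at most $704r$ holes. ∎

## 4. Proofs of the theorems

**Lemma 5.** *Let $0<\theta<1$, and let $1\le k\le c\le n$ be integers. Put $\ell=\lfloor\min\{n,k/\theta\}\rfloor$ and $h=\ell-c$. Then*
$$\binom ck\le(1-\theta)^h\binom\ell k.$$
*If $h>0$, the exponent $h$ may be replaced by $h+\binom h2/\ell$.*

*Proof.* Note that $\ell\ge k$, and that $\binom{u-1}k=(1-k/u)\binom uk$ for $u>k$.

If $h\le0$, every integer $u$ with $\ell<u\le c$ exceeds $k/\theta$, so $1-k/u\ge1-\theta$. Multiply over these $u$.

If $h>0$, let $u=\ell-j$ with $0\le j<h$. Then $k/u\ge\theta\ell/(\ell-j)\ge\theta(1+j/\ell)$. Bernoulli's inequality gives $1-k/u\le(1-\theta)^{1+j/\ell}$. Multiply over these $j$. ∎

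**Proof of Theorem 2.** Since $s\le m\le2n$, the definitions give
$$p_1+p_2=m,\qquad s_1m/s\le p_1\le p_2,\qquad\theta\le1,\qquad p_i=\min\{n,s_i/\theta\}.$$
For the last identity with $i=2$, note that $s_2/\theta\ge s_2m/s$, with equality when $s_2m/s\le n$. By (1),
$$\delta^2m\ge2^{14}\sqrt m\qquad\text{and}\qquad s_1=\theta p_1\ge\theta\delta m>\sqrt m.\tag{4}$$

Put $\ell_i=\lfloor p_i\rfloor$, so that $m-1\le\ell_1+\ell_2\le m$. Every pair of $s_i$-sets $X_i\subseteq[\ell_i]$ is admissible. The number of admissible pairs is therefore at least
$$N=\binom{\ell_1}{s_1}\binom{\ell_2}{s_2}.$$

Apply Lemma 3 with $\varepsilon=\delta^2/42$, and keep only the containers that contain an admissible pair. For these, $|C_i|\ge s_i>\sqrt m$, so the associated sets $A_i$ are nonempty. Lemma 4(a) and (4) give
$$|C_1|+|C_2|\le m+6\varepsilon m+1+2\sqrt m\le\ell_1+\ell_2+\delta^2m/6.\tag{5}$$
Put $h_i=\ell_i-|C_i|$, and call the container *deficient* if $h_i\ge\delta m$ for some $i$.

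*Few pairs lie in deficient containers.* Suppose that $h_i\ge\delta m$. Then $s_i\le|C_i|<\ell_i\le s_i/\theta$, so $\theta<1$. Also $h_i\ge3$ by (4), so $\binom{h_i}2/\ell_i\ge\delta^2m/3$. By (5), $h_1+h_2\ge-\delta^2m/6$. Applying Lemma 5 to both factors gives
$$\binom{|C_1|}{s_1}\binom{|C_2|}{s_2}\le(1-\theta)^{h_1+h_2+\delta^2m/3}N\le\exp(-\delta^2\theta m/6)\,N.$$
By (1), the number of containers is at most
$$\exp\big(1344\,\delta^{-2}\sqrt m\log n\big)\le\exp(\delta^2\theta m/12).$$
So the proportion of admissible pairs that lie in a deficient container is at most $\exp(-\delta^2\theta m/12)$.

*Every other pair has the required structure.* Such a pair lies in a container that is not deficient. By (4), the associated triple $(A_1,A_2,S)$ satisfies
$$|A_i|>\ell_i-\delta m-\sqrt m\ge p_i-2\delta m\qquad(i=1,2).$$
Together with (5), this also gives $|A_i|\le p_i+3\delta m$.

Put $r=\lceil4\delta m\rceil$, so that $3\varepsilon m\le r\le5\delta m$. The triple is $r$-closed, and
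$$|S|\le m<|A_1|+|A_2|+r,\qquad|A_i|>198\delta m>32r.$$
Lemma 4(b) gives progressions $P_i\supseteq A_i$ with the same common difference and
$$p_i-2\delta m\le|P_i|\le p_i+3\delta m+704r\le p_i+2^{12}\delta m.$$
Finally, $X_i\setminus P_i\subseteq C_i\setminus A_i$ has fewer than $\sqrt m$ elements. ∎

**Proof of Theorem 1.** If $m>2n$, replacing $m$ by $2n$ changes neither the admissible pairs nor $p_1,p_2$. So assume that $m\le2n$, and take
$$\delta=\big(2^{14}\sqrt m\,(\log n)/s_1\big)^{1/4}=o(1).$$
Since $\theta m\ge s_1$ and $p_1/m\ge s_1/s=\Omega(1)$, condition (1) holds for large $n$. Moreover, $\delta m=o(p_i)$ and $\delta^2\theta m\ge\log n\to\infty$. Theorem 2 gives the result. ∎

## 5. The statement as printed in [2]

This section is not needed for the proofs above. It shows that the truncation at $n$ in the definition of $p_i$ loses nothing.

Assume the hypotheses of Theorem 1, and put $q_i=s_im/s$. The conclusion printed in [2] asks for $|P_i|=(1+o(1))q_i$ and $|X_i\setminus P_i|=o(s_i)$. After passing to subsequences, there are three cases.

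**Case 1: $q_2\le(1+o(1))n$.** Then $p_i=(1+o(1))q_i$, and Theorem 1 gives the printed conclusion.

**Case 2: $q_1\ge(1-o(1))n$.** The printed conclusion is trivial: take intervals containing $[n]$.

**Case 3: $q_1\le(1-c)n$ and $q_2\ge(1+c)n$ for a constant $c>0$.** Here the printed conclusion is false. The integer $p=p_1=\min\{n,m-n\}$ satisfies $p\ge q_1+cn\ge s_1+cn$, and there are at least $\binom p{s_1}\binom n{s_2}$ admissible pairs. For large $n$, a progression of size $(1+o(1))q_1$ has at most $(1-c/2)p$ elements, and there are at most $n^3$ possibilities for its intersection with $[n]$. So the proportion of admissible pairs in which exactly $j$ elements of $X_1$ lie outside some such progression is at most
$$n^3\binom nj\binom{\lfloor(1-c/2)p\rfloor}{s_1-j}\Big/\binom p{s_1}\ \le\ n^3(1-c/2)^{s_1-j}\binom{s_1}j\Big(\frac n{p-s_1}\Big)^j.$$
We have $n/(p-s_1)\le1/c$ and $s_1/\log n\to\infty$. The sum of this bound over $j\le o(s_1)$ is therefore $e^{-\Omega(s_1)}$.

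## References

1. M. Campos, *On the number of sets with a given doubling constant*, Israel J. Math. 236 (2020); arXiv:1811.05793.
2. M. Campos, M. Coulson, O. Serra and M. Wötzel, *The typical approximate structure of sets with bounded sumset*, SIAM J. Discrete Math. 37 (2023); arXiv:2108.06253.
3. M. Campos, M. Collares, R. Morris, N. Morrison and V. Souza, *The typical structure of sets with small sumset*, arXiv:1910.11324.
4. P. Erdős and H. Heilbronn, *On the addition of residue classes mod $p$*, Acta Arith. 9 (1964), 149–159.
5. D. J. Kleitman and K. J. Winston, *On the number of graphs without 4-cycles*, Discrete Math. 41 (1982), 167–172.
6. V. F. Lev and P. Y. Smeliansky, *On addition of two distinct sets of integers*, Acta Arith. 70 (1995), 85–91.
7. D. Liu, L. Mattos and T. Szabó, *On the number of sets with small sumset*, arXiv:2407.04492.
8. R. Nenadov and L. Verlinde, *The typical structure of sets with large sumset*, arXiv:2605.29680.
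9. X. Shao, *On an almost all version of the Balog–Szemerédi–Gowers theorem*, Discrete Analysis (2019).
10. X. Shao and M. W. Xu, *A robust version of Freiman's $3k-4$ theorem and applications*, arXiv:1711.11060.
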